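\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cmso}{\mathsf{CMSO}}
\newcommand{\msotwo}{\mathsf{CMSO}_2}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bnd}{\partial}
\newcommand{\fvs}{\mathrm{fvs}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\Before}{\mathrm{Before}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\adj}{\mathsf{adj}}
\newcommand{\own}{\mathsf{own}}
\newcommand{\Release}{\mathsf{release}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Maintaining $\msotwo$ Properties Under Bounded Feedback Vertex Number With a Single Dynamic Forest}
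\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a $\msotwo$ sentence $\varphi$ and an integer $k$. Majewski, Pilipczuk, and Soko{\l}owski showed how to maintain, in time $\Oh_{\varphi,k}(\log n)$ per update, whether a dynamic graph or binary relational structure satisfies $\varphi$ whenever its feedback vertex number is at most $k$. The bound is amortized in general, and worst-case if the feedback vertex number stays at most $k$ throughout.

We give a short proof of this theorem, including the worst-case bound. The input is stored as one colored forest, whose colors describe the edges left out of it. This is possible as long as few vertices cover those edges, and we show that a greedy rule, which exchanges a bounded number of edges per update, keeps it so. The proof needs no contraction of the graph, no hierarchy of data structures, and no rebuilding.
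\end{abstract}

\section{Introduction}\label{sec:intro}

We work with fully dynamic graphs, which change by insertions and deletions of edges and of isolated vertices. A \emph{parameterized dynamic data structure} keeps the answer to a problem up to date under such changes. Its update time may depend arbitrarily on a parameter, but should grow slowly with the number $n$ of vertices.

One of the basic problems in this area is \textsc{Feedback Vertex Set}. A \emph{feedback vertex set} of a graph $G$ is a set of vertices whose removal leaves a forest, and $\fvs(G)$, the \emph{feedback vertex number}, is the least size of such a set. Iwata and Oka~\cite{IO14} maintained a minimum feedback vertex set in logarithmic time per update when both its size and the maximum degree are bounded. Alman, Mnich, and Vassilevska Williams~\cite{AMW20} removed the degree restriction: they monitor whether $\fvs(G)\leq k$ in amortized time $2^{\Oh(k\log k)}\log n$.

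A second line of work seeks dynamic versions of Courcelle's theorem~\cite{Cou90}, which treat all properties definable in monadic second-order logic at once. Such results were obtained for treewidth at most $2$ by Bodlaender~\cite{Bod93}, and for bounded treedepth by Dvo\v{r}\'ak et al.~\cite{DKT14} and Chen et al.~\cite{Chen21}. Majewski, Pilipczuk, and Soko{\l}owski joined the two lines. Below, $\msotwo$ is the monadic second-order logic that can quantify over sets of vertices and sets of edges, and can count modulo fixed integers.

\begin{theorem}[\cite{MPS23}]\label{thm:intro}
For every $\msotwo$ sentence $\varphi$ and $k\in\N$ there is a data structure for an initially empty dynamic graph $G$ that after each update tells whether $\fvs(G)\leq k$ and, if so, whether $G\models\varphi$. An update takes amortized time $f(\varphi,k)\cdot\log n$, where $f$ is computable. If $\fvs(G)\leq k$ holds throughout, then the bound is worst-case.
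\end{theorem}

The proof in~\cite{MPS23} builds on the approach of Alman et al. It keeps a chain of about $2k$ data structures, which alternately dissolve vertices of degree at most $2$ and delete vertices of high degree. This requires a structure theory of the contracted pieces, called ferns, and a case analysis for updating them. It also requires a Replacement Lemma, proved by Ehrenfeucht--Fra\"iss\'e games, to carry logical information through each contraction, and global rebuilding to obtain the worst-case bound.

\paragraph{Related work: dynamic treewidth.}
Korhonen et al.~\cite{KMNPS23} later proved a dynamic Courcelle's theorem for all graphs of bounded treewidth, and Korhonen~\cite{Kor25} brought its amortized update time down to $\Oh_{\varphi,k}(\log n)$. As treewidth is at most $\fvs(G)+1$, this gives a second route to the amortized part of Theorem~\ref{thm:intro}. That route passes through well-linked superbranch decompositions and a splay-like potential analysis. Its bound remains amortized even under a promise on the width, and we are not aware of an earlier proof of the worst-case part other than the one in~\cite{MPS23}.

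\paragraph{Our contribution.}
We give a short proof of Theorem~\ref{thm:intro}, in the full generality of relational structures in which it appears in~\cite{MPS23} (Theorem~\ref{thm:main}). Apart from balanced search trees we use two outside results, top trees~\cite{AHLT05} and the compositionality of logical types. Both are also taken as given in~\cite{MPS23}, and we apply them only to forests. The passage from forests to feedback vertex number $k$ is made in one step, by an edge exchange rule. This rule and its analysis, in Section~\ref{sec:layout}, are the new part of the paper.

The other ingredients are known. Storing types in top trees is from~\cite{MPS23}, and attaching counters to types goes back to Arnborg et al.~\cite{ALS91}. Recording adjacency to a few special vertices by colors is a standard device, used in the Downgrade Lemma of~\cite{MPS23}. Iwata and Oka~\cite{IO14} already compute each new feedback vertex set from the dynamic forest kept for the previous one. Assigning edges to endpoints, with few reassignments per update, is familiar from dynamic graph orientation~\cite{BB17,KKPS14}. Our Lemma~\ref{lem:heavy} adapts the textbook degree count for \textsc{Feedback Vertex Set}~\cite[Section~3.3]{Cygan15}, together with the observation of Alman et al.~\cite{AMW20} that its conclusion survives many updates. Finally, as in~\cite{Chen21,MPS23}, insertions that would break the bound on the parameter are postponed, following Eppstein et al.~\cite{EGIS96}.

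\section{Overview}\label{sec:overview}

\paragraph{One forest.}
We keep a forest $F$ on all vertices of $G$, and give every other edge to one of its endpoints, its \emph{owner}. If there are boundedly many owners, then these edges can be written into colors on $F$. A data structure for logical queries on $F$ then answers logical queries on $G$. It evaluates $\varphi$, and it can also find a small feedback vertex set of $G$, so we use it to steer its own updates. The only difficulty is to keep the number of owners bounded. Each insertion may create a new owner, and an owner of many edges cannot be relieved of all of them at once.

\paragraph{The exchange rule.}
After each update we find a feedback vertex set $S$ of size at most $k$. We order it greedily by \emph{cyclic degree}, the number of incident edges that lie on cycles. Then every owner tries to return nine edges to the forest. When a returned edge closes a cycle, we cut the cycle at its first vertex in the order on $S$. That vertex receives the cut edge and in turn tries to return one edge.

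\paragraph{Why few owners remain.}
An owner keeps losing edges, except at moments when it belongs to $S$ and its cyclic degree justifies all the edges it holds. If the last such moment for a current owner $v$ was $\delta$ updates ago, then $v$ had cyclic degree above $8\delta$ at that time, and so did its predecessors in $S$. Degrees this large are barely affected by $\delta$ updates. So $v$ can be reached in the \emph{current} graph by picking and deleting, at most $k$ times, one of the $5k$ vertices of largest cyclic degree. Only $k^{\Oh(k)}$ vertices can be reached in this way. Thus the branching tree that Alman et al.\ maintain explicitly occurs here only in the analysis.

\section{Preliminaries}\label{sec:prelim}

We use the word RAM model, in which identifiers of vertices and elements fit into machine words. Sets and dictionaries are stored in balanced search trees, with logarithmic worst-case time per operation. The notation $\Oh_{\bar c}(\cdot)$ hides a factor computable from $\bar c$, and in time bounds $\log n$ stands for $\log(n+2)$.

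\paragraph{Graphs.}
Graphs are finite, simple, and undirected. For a finite set $\Lambda$, a \emph{$\Lambda$-colored graph} has a subset of $\Lambda$ assigned to each vertex. An \emph{update} inserts or deletes one edge or one isolated vertex, or changes the colors of one vertex.

\subsection{Relational structures and logic}

\paragraph{Relational structures.}
A \emph{binary signature} $\Sigma$ is a finite set of predicates of arity $0$, $1$, or $2$. An \emph{arc} of a finite $\Sigma$-structure $\A$ is a pair $(u,v)$, possibly with $u=v$, that belongs to some binary relation of $\A$. Its \emph{tail} is $u$ and its \emph{head} is $v$. The \emph{Gaifman graph} has the elements of $\A$ as vertices and an edge $uv$ for every arc $(u,v)$ with $u\neq v$. We write $\fvs(\A)$ for its feedback vertex number. An update of $\A$ inserts or deletes one tuple of one relation, or one element that occurs in no tuple.

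\paragraph{Logic.}
Formulas of $\msotwo$ over $\Sigma$ quantify over elements, arcs, sets of elements, and sets of arcs. Their atoms test equality, membership, the predicates of $\Sigma$, whether an element is the head or the tail of an arc, and whether $|X|\equiv a \pmod p$ for constants $a,p$.

On colored graphs we use the logic $\cmso$, which quantifies over vertices and sets of vertices only. Its atoms test equality, membership, colors, adjacency $\adj(x,y)$, and cardinalities modulo constants. A \emph{query} for a formula $\psi(x,\bar y)$ takes a tuple $\bar b$ of vertices. It returns the number of vertices $v$ that satisfy $\psi(v,\bar b)$, and one such vertex if there is any. On a nonempty graph a query can also evaluate a sentence, viewed as a formula in which $x$ does not occur.

\paragraph{Types.}
A \emph{boundaried graph} is a colored graph $H$ with a tuple $\bnd H$ of at most two distinct vertices. We say that $H$ is \emph{glued} from $H_1$ and $H_2$ if the following conditions hold:
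\begin{itemize}[nosep]
\item every common vertex of $H_1$ and $H_2$ lies in both $\bnd H_1$ and $\bnd H_2$;
\item the vertices, edges, and color classes of $H$ are the unions of those of $H_1$ and $H_2$; and
\item every vertex of $\bnd H$ lies in $\bnd H_1$ or in $\bnd H_2$.
\end{itemize}
The \emph{pattern} of the gluing records which entries of the three boundary tuples are equal. We use the classical composition theorem in the following form.

\begin{theorem}[\cite{Cou90}; see also~\cite{Mak04}]\label{thm:types}
Given a $\cmso$ sentence $\chi$ over $\Lambda$-colored graphs, one can compute a finite set of \emph{types} and an algorithm that assigns a type $\tp(H)$ to every boundaried $\Lambda$-colored graph $H$, so that:
\begin{itemize}[nosep]
\item if $\bnd H$ is empty, then whether $H\models\chi$ can be computed from $\tp(H)$; and
\item if $H$ is glued from $H_1$ and $H_2$, then $\tp(H)$ can be computed from $\tp(H_1)$, $\tp(H_2)$, and the pattern.
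\end{itemize}
\end{theorem}

\subsection{Top trees}

For a set $A$ of edges of a forest, its \emph{boundary} $\bnd A$ consists of the vertices incident both to an edge in $A$ and to an edge outside $A$. A \emph{cluster} is a nonempty connected set $A$ of edges with $|\bnd A|\leq 2$. A \emph{top tree} of a tree $T$ is a rooted binary tree whose nodes are clusters: the root is $E(T)$, the leaves are the single edges, and each inner node is the disjoint union of its two children.

\begin{theorem}[{\cite[Section~2]{AHLT05}}]\label{thm:top}
Top trees of height $\Oh(\log n)$ for the trees of a dynamic $n$-vertex forest can be maintained in worst-case time $\Oh(\log n)$ per edge insertion or deletion. An update affects only the top trees of the trees involved. It discards $\Oh(\log n)$ nodes top-down and then creates $\Oh(\log n)$ nodes bottom-up. All other nodes keep their edge sets and boundaries.
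\end{theorem}

\section{Statement of the main result and proof strategy}\label{sec:strategy}

We prove the following statement, which is Theorem~4.1 in the full version of~\cite{MPS23}.

\begin{theorem}\label{thm:main}
Given a binary signature $\Sigma$, a $\msotwo$ sentence $\varphi$ over $\Sigma$, and $k\in\N$, one can construct a data structure for an initially empty dynamic $\Sigma$-structure $\A$ with the following behavior. After each update it reports whether $\A\models\varphi$ if $\fvs(\A)\leq k$, and reports that $\fvs(\A)>k$ otherwise. The amortized update time is $\Oh_{\varphi,k}(\log n)$, where $n$ is the current number of elements and $\Sigma$ is regarded as part of $\varphi$. If $\fvs(\A)\leq k$ holds throughout, then the bound is worst-case.
\end{theorem}

Theorem~\ref{thm:intro} is the case of one symmetric relation, with a set of edges represented by the symmetric set of twice as many arcs. The proof is organized around one notion.

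\begin{definition}
A \emph{layout} of a graph $G$ consists of a forest $F\subseteq G$ with $V(F)=V(G)$ and a choice, for each edge of $G$ outside $F$, of one endpoint that \emph{owns} it. An \emph{owner} is a vertex that owns at least one edge. The \emph{width} of the layout is the number of owners.
\end{definition}

The forest $F$ need not be maximal. A \emph{layout formula} is a $\cmso$ formula that may use, besides the colors of $G$, two binary relations: adjacency in $F$, and $\own(x,y)$, meaning that $xy$ is an edge owned by $x$. Adjacency in $G$ is definable from these. We access a colored graph with a layout through the following \emph{operations}:
\begin{itemize}[nosep]
\item insert or delete an isolated vertex, or recolor a vertex;
\item insert or delete an edge of $F$, or an edge with a specified owner;
\item list the owners, or look up whether a given edge is in $F$ and otherwise who owns it; and
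\item make a query for a layout formula.
\end{itemize}

The first of our two lemmas says that these operations are fast when the width is bounded. The second says that a few of them per update suffice to keep the width bounded.

\begin{lemma}[Query Lemma]\label{lem:query}
Given $M\in\N$ and a finite set $\Psi$ of layout formulas with colors from $\Lambda$, one can construct a data structure that stores an initially empty $\Lambda$-colored graph with a layout. As long as the width is at most $M$, it performs every operation, including queries for formulas from $\Psi$, in worst-case time $\Oh_{\Lambda,\Psi,M}(\log n)$.
\end{lemma}

\begin{lemma}[Layout Lemma]\label{lem:layout}
Given $k\in\N$, one can compute $M\in\N$, a finite set $\Psi$ of layout formulas, and an algorithm that maintains a layout of an initially empty dynamic colored graph $G$, so that:
\begin{itemize}[nosep]
\item the insertion of an edge $e$ is refused, leaving $G$ unchanged, exactly when $\fvs(G+e)>k$;
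\item the width is at most $M$ after every operation; and
\item each update, refused or not, takes $\Oh_k(1)$ operations, with queries only for formulas from $\Psi$, and $\Oh_k(1)$ further time.
\end{itemize}
\end{lemma}

They are proved in Sections~\ref{sec:query} and~\ref{sec:layout}. We first derive the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{From structures to colored graphs.}
We encode $\A$ as a colored graph $H$ whose vertices are tuples: the empty tuple, the tuples $(v)$ and $(v,v)$ for every element $v$, and the tuples $(u,v)$ and $(v,u)$ for every edge $uv$ of the Gaifman graph. Each pair $(u,v)$ is joined to $(u)$ and, if $u\neq v$, to $(v,u)$. A tuple has color $R\in\Sigma$ if it satisfies $R$ in $\A$. In addition, the tuples $(v)$ have color $\mathsf{elem}$ and the tuples $(v,v)$ have color $\mathsf{loop}$. Thus $H$ arises from the Gaifman graph by subdividing edges and adding leaves and an isolated vertex, so $\fvs(H)=\fvs(\A)$.

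The sentence $\varphi$ translates into a $\cmso$ sentence $\varphi'$ such that $\A\models\varphi$ if and only if $H\models\varphi'$. Restrict quantifiers over elements and their sets to the color $\mathsf{elem}$, and quantifiers over arcs and their sets to vertices colored by a binary predicate. Replace a nullary atom $R$ by $\exists z\,R(z)$, the atom ``$x$ is the tail of $a$'' by $\adj(x,a)$, and the atom ``$x$ is the head of $a$'' by
\[
\bigl(\mathsf{loop}(a)\wedge\adj(x,a)\bigr)\ \vee\ \exists z\,\bigl(\neg\mathsf{elem}(z)\wedge\adj(a,z)\wedge\adj(z,x)\bigr).
\]
An update of $\A$ amounts to $\Oh(1)$ updates of $H$, and these include no deletion or no insertion. So if $\fvs(\A)\leq k$ throughout, then $\fvs(H)\leq k$ also at the intermediate steps. The quantity $N=|V(H)|+|E(H)|+2$ satisfies $\log N=\Oh(\log n)$.

\emph{Postponing insertions.}
We run the algorithm of the Layout Lemma on a subgraph $G$ of $H$ with the same vertices and colors. Its operations are performed by the Query Lemma, with $\varphi'$, read in $G$, added to $\Psi$. We also store the set $L=E(H)\setminus E(G)$. An inserted edge is put into $L$, a deleted edge is removed from $L$ or from $G$, and other updates are passed to $G$. After each update we move edges from $L$ to $G$ one at a time, until $L$ is empty or an insertion is refused. In the first case $H=G$, so $\fvs(H)\leq k$ and one query evaluates $\varphi'$. In the second case a subgraph of $H$, and hence $H$ itself, has feedback vertex number above $k$.

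An update that moves $m$ edges takes time $\Oh_{\varphi,k}((m+1)\log N)$. If $\fvs(H)\leq k$ throughout, then nothing is ever refused and $m\leq 1$, which gives the worst-case bound. In general, use the potential $|L|\log N$. The update itself raises each of $|L|$ and $N$ by at most one. As $|L|\leq N$, it raises the potential by at most $\log(N+1)+N\log(1+1/N)=\Oh(\log N)$. Each moved edge then lowers the potential by $\log N$. This gives the amortized bound.
\end{proof}

\section{Query Lemma}\label{sec:query}

We begin with forests, where the argument is standard.

\begin{lemma}\label{lem:forest}
Given a $\cmso$ formula $\psi(x,\bar y)$, one can construct a data structure for an initially empty dynamic $\Lambda$-colored forest $F$ that supports updates and queries for $\psi$ in worst-case time $\Oh_{\Lambda,\psi}(\log n)$.
\end{lemma}

\begin{proof}
We may assume that $\bar y$ is empty, since the parameters of a query can be marked with extra colors for its duration. Take a new color $\star$ and apply Theorem~\ref{thm:types} to $\chi=\exists x\,(\star(x)\wedge\psi(x))$.

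Let $F^+$ be $F$ with a new pendant edge $p_v$ at every vertex $v$. We maintain the top trees of $F^+$ and keep their roots at the leaves of a balanced binary tree. An inner node of the latter stands for the union of its children and has empty boundary. Together they form one binary tree $\Delta$ of height $\Oh(\log n)$, whose nodes are edge sets with at most two boundary vertices and whose root is $E(F^+)$.

For a node $A$ of $\Delta$ we define a boundaried graph $F_A$. It consists of the vertices of $F$ incident to $A$ and the edges $A\cap E(F)$, and its boundary is $\bnd A$, ordered by identifiers. A vertex $v$ keeps its colors if $p_v\in A$ and has no colors otherwise. For $p_v\in A$, let $F_{A,v}$ be $F_A$ with the color $\star$ added to $v$. At the node $A$ we store:
\begin{itemize}[nosep]
\item the tuple $\bnd A$ and the type $\tp(F_A)$; and
\item for each type $\alpha$, the number of vertices $v$ with $p_v\in A$ and $\tp(F_{A,v})=\alpha$, and one such vertex if there is any.
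\end{itemize}
At a leaf this is computed directly. Suppose that $A$ has children $B$ and $C$. Then $F_A$ is glued from $F_B$ and $F_C$. With the same pattern, $F_{A,v}$ is glued from $F_{B,v}$ and $F_C$ if $p_v\in B$, and from $F_B$ and $F_{C,v}$ if $p_v\in C$. So by Theorem~\ref{thm:types}, the data at $A$ is computed from the data at $B$ and $C$ in time $\Oh_{\Lambda,\psi}(1)$.

Recoloring $v$ affects only the leaf $\{p_v\}$ and its ancestors. Any other update inserts or deletes one edge of $F^+$. By Theorem~\ref{thm:top} it creates $\Oh(\log n)$ clusters and replaces $\Oh(1)$ roots, which changes $\Oh(\log n)$ nodes of the balanced tree. In each case we recompute the affected nodes bottom-up. At the root of $\Delta$, the graph $F_{A,v}$ is $F$ with $v$ marked. Hence a query is answered from the root's entries for the types that satisfy $\chi$.
\end{proof}

\begin{proof}[Proof of the Query Lemma]
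The owners hold distinct indices from $\{1,\dots,M\}$. A vertex takes a free index when it becomes an owner, and frees it on losing its last edge. We add colors $P_i$ and $Q_i$ for $1\leq i\leq M$. If $v$ holds the index $i$, then $v$ has color $P_i$, and the other endpoints of the edges owned by $v$ have color $Q_i$. No other vertex has these colors. Therefore
\[
\own(x,y)\quad\Longleftrightarrow\quad\bigvee_{i=1}^{M}\bigl(P_i(x)\wedge Q_i(y)\bigr).
\]
This substitution turns each formula of $\Psi$ into a $\cmso$ formula about the colored forest $F$, and we apply Lemma~\ref{lem:forest} to each of them. Inserting or deleting an owned edge recolors at most its two endpoints, and every other change is a single update of $F$. Lookups are served by the table of indices, with an edge counter for each index, and by a dictionary of edges.
\end{proof}

\section{Layout Lemma}\label{sec:layout}

Fix $k\in\N$. We first prove two facts about cyclic degrees, then describe the algorithm, and finally bound the width of its layout.

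\subsection{Cyclic degrees}

The \emph{cyclic degree} $\cd_H(v)$ is the number of edges at $v$ that lie on a cycle of the graph $H$. It is $0$ if $v\notin V(H)$, and it cannot grow when we pass to a subgraph. A vertex $v$ of $H$ is \emph{heavy} if at most $5k$ vertices $w$ of $H$ satisfy $\cd_H(w)\geq\cd_H(v)$. By considering a heavy vertex of least cyclic degree, we see that $H$ has at most $5k$ heavy vertices.

\begin{lemma}\label{lem:lipschitz}
An update changes each cyclic degree by at most $2$.
\end{lemma}

\begin{proof}
It suffices to compare $H$ with $H+e$, where $e$ lies on a cycle $C$ of $H+e$; in all other cases the set of cycles does not change. Let $g\notin E(C)$ be an edge on a cycle $C'$ of $H+e$. Either $C'$ avoids $e$, or the symmetric difference of $C$ and $C'$ is a subgraph of $H$ that contains $g$ and has all degrees even. In both cases $g$ already lies on a cycle of $H$. So only edges of $C$ can change their status, and at most two of them meet any vertex.
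\end{proof}

\begin{lemma}\label{lem:heavy}
Let $S$ be a feedback vertex set of $H$ with $|S|\leq k$. Let $s$ be a vertex of $S$ with the largest cyclic degree, and let $d=\cd_H(s)$. If $H'$ arises from $H$ by at most $\delta$ updates, where $1\leq\delta\leq d/8$, then $s$ is a heavy vertex of $H'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lipschitz} we have $\cd_{H'}(s)\geq d-2\delta>0$, so $s\in V(H')$. By the same lemma, every $w$ with $\cd_{H'}(w)\geq\cd_{H'}(s)$ has $\cd_H(w)\geq d-4\delta\geq d/2$. It remains to show that at most $4k$ vertices outside $S$ have cyclic degree at least $d/2$ in $H$.

Let $U$ be the set of vertices outside $S$ that lie on cycles of $H$. An edge on a cycle that has one end in $U$ has its other end in $U\cup S$. At most $|U|$ edges lie inside $U$, because $H[U]$ is a forest, and at most $kd$ edges on cycles meet $S$. Hence
\[
\sum_{u\in U}\bigl(\cd_H(u)-2\bigr)\leq kd.
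\]
All terms are nonnegative. Since $d\geq 8$, a vertex of cyclic degree at least $d/2$ contributes at least $d/4$, so there are at most $4k$ of them.
\end{proof}

\subsection{The algorithm}

An update is handled in three steps.
\begin{enumerate}[label=(\arabic*)]
\item Apply the update, giving an inserted edge to either of its endpoints. If an edge was inserted and now $\fvs(G)>k$, delete it again, refuse the insertion, and stop.
\item Find any feedback vertex set $S$ of $G$ with $|S|\leq k$. Order it as $s_1,\dots,s_r$ so that, for each $i$, the vertex $s_i$ has the largest cyclic degree in $G-\{s_1,\dots,s_{i-1}\}$ among $s_i,\dots,s_r$.
\item For each vertex $v$ that is an owner at the start of this step, call $\Release(v)$ nine times.
\end{enumerate}
To define $\Release$, put $\Before(s_i)=\{s_1,\dots,s_{i-1}\}$, and $\Before(v)=S$ for $v\notin S$. An edge at $v$ is \emph{good} for $v$ if it lies on a cycle of $G-\Before(v)$, and \emph{bad} for $v$ otherwise. This depends only on $G$ and the ordered set $S$, not on the layout. Only vertices of $S$ can have good edges. The procedure $\Release(v)$ works as follows.
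\begin{itemize}
\item If $v$ owns no bad edge, do nothing. Otherwise pick a bad edge $e$ owned by $v$.
\item If $F+e$ is a forest, take $e$ from $v$ and add it to $F$.
\item Otherwise let $C$ be the cycle of $F+e$, let $s$ be the first of $s_1,\dots,s_r$ that lies on $C$, and let $e'\neq e$ be an edge of $C$ at $s$. Take $e$ from $v$, replace $F$ by $F-e'+e$, give $e'$ to $s$, and call $\Release(s)$.
\end{itemize}

In the last case $C$ meets $\Before(v)$, because $e$ is bad for $v$. So $s$ exists and belongs to $\Before(v)$. It follows that $|\Before(s)|<|\Before(v)|$, and a call causes at most $k$ further calls. Moreover, $C$ avoids $\Before(s)$, so $e'$ is good for $s$. Thus in Step~(3) \emph{a vertex only ever receives edges that are good for it}.

\subsection{Bounding the width}

Call the handling of an update that is not refused a \emph{round}. A refused update leaves the graph and the layout as they were. Let $G_t$ be the graph after round $t$, and let $\load_t(v)$ be the number of edges that $v$ then owns. Round $0$ denotes the initial empty state, and an absent vertex owns nothing. Good and bad edges at the end of a round refer to the ordered set $S$ of that round.

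\begin{lemma}\label{lem:drain}
If $v$ owns a bad edge at the end of round $t$, then $\load_t(v)\leq\load_{t-1}(v)-8$.
\end{lemma}

\begin{proof}
The vertex $v$ cannot have received that edge in Step~(3), so it owned it throughout the step. Hence every call $\Release(v)$ took an edge from $v$. There was one such call for each edge that $v$ received in Step~(3), and there were nine more. So this step lowered the load of $v$ by nine, while Step~(1) raised it by at most one.
\end{proof}

\begin{lemma}\label{lem:width}
At the end of every round there are at most $K=k+\sum_{i=1}^k(5k)^i$ owners.
\end{lemma}

\begin{proof}
Fix a round $t$. Call a sequence $v_1,\dots,v_i$ \emph{heavy} if each $v_j$ is a heavy vertex of $G_t-\{v_1,\dots,v_{j-1}\}$. There are at most $(5k)^i$ heavy sequences of length $i$. So it suffices to show that every owner $v$ at the end of round $t$ belongs to the set $S$ of that round or ends a heavy sequence of length at most $k$.

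Let $\tau\leq t$ be the last round at whose end $v$ owned no bad edge; round $0$ is a candidate. Put $\delta=t-\tau$. By Lemma~\ref{lem:drain},
\[
\load_\tau(v)\geq\load_t(v)+8\delta>8\delta.
\]
In particular $\tau\geq 1$. Let $s_1,\dots,s_r$ be the ordered set of round $\tau$, and put $Y_j=\{s_1,\dots,s_{j-1}\}$. At the end of round $\tau$ the vertex $v$ owned more than $8\delta$ edges, all of them good. So $v=s_i$ for some $i$, and $\cd_{G_\tau-Y_i}(s_i)>8\delta$. If $\delta=0$, we are done.

Suppose that $\delta\geq 1$, and let $j\leq i$. By the choice of $s_j$ and since $Y_j\subseteq Y_i$,
\[
\cd_{G_\tau-Y_j}(s_j)\ \geq\ \cd_{G_\tau-Y_j}(s_i)\ \geq\ \cd_{G_\tau-Y_i}(s_i)\ >\ 8\delta.
\]
The set $\{s_j,\dots,s_r\}$ is a feedback vertex set of $G_\tau-Y_j$ in which $s_j$ has the largest cyclic degree, and $G_t-Y_j$ arises from $G_\tau-Y_j$ by at most $\delta$ updates. By Lemma~\ref{lem:heavy}, $s_j$ is a heavy vertex of $G_t-Y_j$. Hence $s_1,\dots,s_i$ is a heavy sequence that ends in $v$.
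\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of the Layout Lemma]
By Lemma~\ref{lem:width}, an update starts with at most $K$ owners. Step~(1) adds at most one, and Step~(3) adds only vertices of $S$. So the width never exceeds $M=K+k+1$, and there are at most $9(K+1)(k+1)$ calls to $\Release$. Each call moves at most two edges, which we do by deleting them and then inserting them in their new roles.

It remains to make the algorithm's choices by queries. An edge $ab$ of a graph $H$ lies on a cycle if and only if every vertex set that contains $a$ and is closed under adjacency in $H-ab$ also contains $b$. This is a layout formula when $H$ is $F+e$, or $G-Y$ with $|Y|\leq k$, where the ends of $e$ or the vertices of $Y$ are parameters. Quantifying over at most $k$ vertices, we can then also say that given vertices are contained in a feedback vertex set of size at most $k$. We use these formulas as follows.
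\begin{itemize}
\item The test in Step~(1) is one query.
\item To find $S$, start from the empty set. While some $x\notin S$ is such that $S\cup\{x\}$ is contained in a feedback vertex set of size at most $k$, add it to $S$. At the end $S$ is contained in such a set and cannot be extended, so it equals that set. This takes at most $k+1$ queries.
\item To order $S$ we need at most $k^2$ values $\cd_{G-Y}(s)$. Each is the number of vertices $x$ such that $sx$ lies on a cycle of $G-Y$.
\item To find a bad edge owned by $v$, ask for $x$ such that $\own(v,x)$ holds and $vx$ lies on no cycle of $G-\Before(v)$.
\item To find $s$ and $e'$, ask for $i=1,\dots,r$ in turn for $x$ such that $s_ix$ is an edge of $F$ on a cycle of $F+e$. The first success gives $s$ and $e'$. If there is none, then $F+e$ is a forest, because every cycle of $G$ meets $S$.
\end{itemize}
These are $\Oh_k(1)$ queries per update, for formulas from a finite set $\Psi$ computable from $k$.
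\end{proof}

\end{document}
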